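\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\W}{\mathbb W}
\newcommand{\HH}{\mathbb H}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fsl}{\mathfrak{sl}_2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\hf}{\lfloor n/2\rfloor!}

\begin{document}

\title{$SL_n$-Character Varieties and Graphs over Arbitrary Rings}
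\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sikora proved that, over a field of characteristic $0$, the coordinate ring
of the $SL_n$-character variety of $\pi_1(X)$ is an algebra of graphs in $X$.
We determine what happens over any commutative ring $R$. If $\hf$ is
invertible, his algebra is the ring of invariants of the derived
representation scheme of any finite presentation of $\pi_1(X)$. With edges
colored by exterior powers, this holds over every ring. His theorem remains
true as stated for free groups and hyperbolic surface groups exactly when
$\hf$ is invertible, and for all groups exactly when $R$ is a $\Q$-algebra.

For the last assertion we construct, for every $n\ge2$ and every prime $p$, a
finite group whose ring of pseudocharacters neither injects into nor surjects
onto the ring of invariants in characteristic $p$.
\end{abstract}

\maketitle

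\section{Introduction}

This paper determines the rings over which $SL_n$-character varieties can be
described by graphs. Throughout, $n\ge2$ and $R$ is a commutative ring.

Let $X$ be a path connected space with fundamental group $G$. Let
$Rep_n^R(G)$ be the coordinate ring of the $R$-scheme $\Hom(G,SL_n)$, and let
$C_n^R(G)$ be its subring of conjugation invariants. In \cite{Si}, Sikora
defined a skein algebra $\A_n(X)$ of graphs in $X$, a relative version
$\A_n(X,x_0)$, and homomorphisms
$$\theta:\A_n(X)\to C_n^R(G),\qquad
\Theta:\A_n(X,x_0)\to M_n(Rep_n^R(G))^{SL_n}.$$
His main result, \cite[Theorem 3.7]{Si}, says that they are isomorphisms if
$R$ is a field of characteristic $0$. We prove the following.

\begin{itemize}
\item For finitely presented $G$, the theorem holds whenever $\hf$ is
invertible in $R$, provided that $Rep_n^R(G)$ is replaced by its derived
version. For a variant $\W_n(X)$ of the skein algebra it holds over every
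ring (Theorem \ref{derived}). In characteristic $0$ this is Sikora's theorem.
\item For nontrivial free groups and for closed surfaces of negative Euler
characteristic, $\theta$ and $\Theta$ themselves are isomorphisms if and only
if $\hf$ is invertible (Theorem \ref{surfaces}).
\item For every $n$ and every prime $p$ which is not invertible in $R$, there
is a finite group for which $\theta$ is neither injective nor surjective
(Theorem \ref{sharp}). Thus no assumption of the form ``$p$ is large compared
with $n$'' can replace characteristic $0$.
\end{itemize}

These results are connected with three lines of earlier work.

\smallskip
{\bf Pseudocharacters.} For $GL_n$, the role of $\A_n(X)$ is played by the
universal ring of Chenevier's determinants \cite{Ch}. Its map to the ring of
invariants is an isomorphism for free algebras, by the work of Donkin, Zubkov
and Vaccarino; see \cite{Pr}. For any group it induces a universal
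homeomorphism which is an isomorphism in characteristic $0$, by Wang-Erickson
\cite{WE} and Emerson and Morel \cite{EM}. Whether it is an isomorphism in
general is raised in \cite{EM} and \cite{Pr}, and its injectivity is the
embedding problem discussed in \cite{BC,Ch}. The closest result to Theorem
\ref{sharp} is due to Luo \cite{Lu}, who showed by computer that injectivity
fails for $n=p=2$ and an extraspecial group of order $32$. We use Luo's group
at the prime $2$, with a proof by hand. We know of no earlier example for odd
$p$, and of no earlier example of the failure of surjectivity.

\smallskip
{\bf Webs.} Graphs colored by exterior powers have explicit systems of
relations, due to Cautis, Kamnitzer and Morrison \cite{CKM}; see \cite{BEEO}
for positive characteristic. Poudel \cite{Po} compared them with Sikora's
graphs, also in the quantum case, under a hypothesis which at $q=1$ includes
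the invertibility of $n!$. For the algebras considered here we lower $n!$ to
the optimal $\hf$.

\smallskip
{\bf Excursion algebras.} Derived representation schemes and derived
pseudocharacters are studied in \cite{Zh}. Fargues and Scholze
\cite[Chapter VIII]{FS} proved an integral comparison between pseudocharacters
and invariants for Weil groups of local fields. The idea behind Proposition
\ref{bar}, which is to build the skyscraper sheaf at the identity out of
trivial equivariant bundles, is theirs.

\smallskip
Section 2 collects the facts which we quote. Section 3 defines the skein
algebras and states the main theorems, which are proved in Sections 4 and 5.
Section 6 gives the application to pseudocharacters and lists what remains
open.

\section{Background from representation theory}

Modules, invariants and cohomology are those of the group scheme $SL_n$.
Conjugation invariants of $SL_n$ and of $GL_n$ are the same. They are
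contained in the invariants of the abstract group $GL_n(R)$ used in
\cite{Si}, with equality if $R$ is an infinite field or a $\Q$-algebra.

Let $V=\Z^n$ and $\OO=\Z[SL_n]$. Enumerate the dominant weights
$\lambda_0,\lambda_1,\dots$ compatibly with the dominance order. Let
$\nabla(\lambda)$ be the dual Weyl module over $\Z$, and let $\lambda^*$ be the
weight dual to $\lambda$. A module is {\it good} if it has an exhaustive
ascending filtration with quotients of the form $\nabla(\lambda)$. Let $T_i$ be
the tensor product of modules $\bigwedge^kV$, $0<k<n$, with highest weight
$\lambda_i$. The following can be found in
\cite[I.4.18, II.4, II.8 and II.B]{Ja}; part (3) is also a form of the
straightening law of \cite{DP}.

\begin{fact}\label{good}
\begin{enumerate}
\item If $M$ is good, then $H^i(SL_n,M\otimes R)=0$ for $i>0$, and
$(M\otimes R)^{SL_n}=M^{SL_n}\otimes R$.
\item Tensor products of good modules are good. There are surjections
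$T_i\to\nabla(\lambda_i)$ and $T_i^*\to\nabla(\lambda_i^*)$ whose kernels are
good, with quotients $\nabla(\lambda_j)$, respectively $\nabla(\lambda_j^*)$,
where $j<i$.
\item The spans $\OO_i$ of the matrix coefficients of $T_0,\dots,T_i$ exhaust
$\OO$, and the map $T_i\otimes T_i^*\to\OO_i$ induces an isomorphism
$\nabla(\lambda_i)\otimes\nabla(\lambda_i^*)\cong\OO_i/\OO_{i-1}$. In
particular $\OO$ is good under conjugation.
\item Restriction to the upper triangular subgroup $B$ is an isomorphism on
the cohomology of every $SL_n$-module.
\end{enumerate}
\end{fact}

Write $\Alt_k=\sum_{\sigma\in S_k}\epsilon(\sigma)\sigma$. We need the
characteristic free fundamental theorems of De Concini and Procesi
\cite[\S\S3--5]{DP}; for (2) see also \cite{Ha}.

\begin{fact}\label{fft}
\begin{enumerate}
\item Over any $R$, the $SL_n$-invariants in a tensor product of copies of $V$
and $V^*$ are spanned by products of identity tensors and volume forms.
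\item The kernel of $RS_d\to\operatorname{End}(V^{\otimes d}\otimes R)$ is the
two-sided ideal generated by $\Alt_{n+1}$. (It is zero if $d\le n$.)
\item Over a field of odd characteristic, the $SL_2$-invariant linear forms on
an even tensor power of $\fsl$ are spanned by the complete contractions with
the trace form. (This is the theorem for $O_3=PGL_2\times\{\pm1\}$.)
\end{enumerate}
\end{fact}

Finally, let $G=\langle g_1,\dots,g_m\mid r_1,\dots,r_s\rangle$. Let $F$ and
$F'$ be free groups of ranks $m$ and $s$, and put $\mathcal A=Rep_n^R(F)$ and
$\mathcal H=Rep_n^R(F')$. The relators define a homomorphism
$\mathcal H\to\mathcal A$, and the trivial representation defines
$\mathcal H\to R$. The {\it derived representation algebra} of the
presentation is $\mathcal A\otimes^{\mathbf L}_{\mathcal H}R$. We represent it
by the bar complex $\K$, which has
$$\K_j=\mathcal A\otimes_R\mathcal H^{\otimes j}$$
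in cohomological degree $-j$. Then $H^0(\K)=Rep_n^R(G)$. Since $\mathcal H$ is
smooth over $R$, the complex $\K$ has bounded cohomology. We write
$\HH^i(SL_n,\K)$ for its hypercohomology as an object of the bounded derived
category.

\section{Skein algebras}

A {\it graph in $X$} is a homotopy class of maps from a finite oriented graph
to $X$. Loops without vertices are allowed, and $L_g$ denotes the loop
representing $g\in G$. Graphs are multiplied by disjoint union.

\begin{definition}[\cite{Si}]
The algebra $\A_n(X)$ is spanned over $R$ by the graphs in $X$ whose vertices
are $n$-valent sources and sinks with ordered edges, subject to two relations.
\begin{enumerate}
\item[(S1)] A source and a sink at the same point may be replaced by $\Alt_n$.
\item[(S2)] A contractible loop may be replaced by the factor $n$.
\end{enumerate}
\end{definition}

In a {\it colored graph} every edge or loop carries one of the modules
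$\bigwedge^kV$, $0<k<n$. Every vertex carries an invariant tensor over $R$ in
the product of the outgoing colors and the duals of the incoming colors. A
{\it piece} is an abstract graph with free ends. Contraction along the edges
assigns an invariant tensor to each colored piece.

\begin{definition}
The algebra $\W_n(X)$ is spanned over $R$ by the colored graphs in $X$, subject
to the following relation. If a linear combination of pieces with the same ends
has tensor $0$, then placing it at a point of $X$ and completing it to a graph
in any fixed way gives $0$.
\end{definition}

The relative algebras $\A_n(X,x_0)$ and $\W_n(X,x_0)$ are defined in the same
way from graphs with one incoming and one outgoing free end at $x_0$, both of
color $V$.

After its vertices are moved to $x_0$, a graph becomes an abstract graph with
edges and loops labeled by elements of $G$. The labeling is unique up to moving
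vertices along elements of $G$ and conjugating the labels of loops. So all four
algebras depend only on $G$, as in \cite[\S4]{Si}, and we also write $\A_n(G)$
and $\W_n(G)$. Letting the labels act by the universal representation and
contracting, we obtain $\theta$ and $\Theta$ for colored graphs. Coloring all
edges by $V$ and all vertices by volume forms gives maps $\A_n\to\W_n$,
through which Sikora's homomorphisms factor.

\begin{lemma}\label{quotient}
Let $\Gamma\to G$ be a surjection. The induced map on each of the four algebras
is onto. Its kernel is spanned by the differences of two labelings of a graph
which have the same image in $G$.

If $G$ is obtained from $\Gamma$ by imposing a set of relations $r=r'$, then the
kernel in $\A_n(\Gamma)$ is the ideal generated by the elements
$L_{gr}-L_{gr'}$, $g\in\Gamma$.
\end{lemma}

\begin{proof}
Every labeled graph and every defining relation lifts from $G$ to $\Gamma$.
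For the last statement, remove all vertices by (S1), and change the labels of
the loops one relation at a time, using $L_{gh}=L_{hg}$.
\end{proof}

We can now state the main results.

\begin{theorem}\label{derived}
Let $R$ be any commutative ring.
\begin{enumerate}
\item If $\K$ is the derived representation algebra of a finite presentation
of $G=\pi_1(X,x_0)$, then
$$\W_n(X)\cong\HH^0(SL_n,\K),\qquad
\W_n(X,x_0)\cong\HH^0(SL_n,M_n(\K)),$$
and the hypercohomology vanishes in positive degrees. Under these isomorphisms
$\theta$ and $\Theta$ are induced by $\K\to Rep_n^R(G)$.
\item If $\hf$ is invertible in $R$, then $\A_n(X)\cong\W_n(X)$ and
$\A_n(X,x_0)\cong\W_n(X,x_0)$ for every $X$.
\end{enumerate}
\end{theorem}

Over a $\Q$-algebra taking invariants is exact, so $\theta$ and $\Theta$ are
isomorphisms for finitely presented groups. They are then isomorphisms for all
groups, because both sides commute with filtered colimits. This recovers
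Sikora's theorem.

\begin{theorem}\label{surfaces}
Let $G$ be a nontrivial free group, or the fundamental group of a closed
surface of negative Euler characteristic, orientable or not. On colored graphs,
$\theta$ and $\Theta$ are isomorphisms over every $R$. On $\A_n(X)$ and
$\A_n(X,x_0)$ they are both isomorphisms if and only if $\hf$ is invertible
in $R$.
\end{theorem}

\begin{theorem}\label{sharp}
For every $n\ge2$ and every prime $p$ there is a finite group $G$ such that,
over every ring in which $p$ is not invertible, the maps
$\A_n(G)\to C_n^R(G)$ and $\W_n(G)\to C_n^R(G)$ are neither injective nor
surjective.

Consequently, for each $n\ge 2$, the map $\theta$ is an isomorphism for all $X$
if and only if $R$ is a $\Q$-algebra.
\end{theorem}

By Theorems \ref{surfaces} and \ref{sharp}, the functor $C_n^R$ preserves
surjections only if $R$ is a $\Q$-algebra. Over other rings, therefore, no
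choice of colors, vertices and relations yields a natural description of
$C_n^R$ by graphs.

\section{Proof of Theorems \ref{derived} and \ref{surfaces}}

A piece is {\it balanced} if it has as many incoming as outgoing ends. The
first lemma refines the double resolution used in \cite[Lemma 5.6]{Si}.

\begin{lemma}\label{local}
Assume that $\hf$ is invertible. If a linear combination of balanced pieces
built from $n$-valent sources and sinks has tensor $0$, then it vanishes modulo
{\rm(S1)} and {\rm(S2)}.
\end{lemma}

\begin{proof}
A balanced piece has equally many sources and sinks. Hence, modulo the
relations, it is a combination of permutations, and transposing two edges at a
vertex changes its sign. By Fact \ref{fft}(2) it suffices to derive
$\Alt_{n+1}=0$.

Consider pieces with inputs and outputs numbered $0,\dots,n$, in which the
outputs $1,\dots,n$ issue from one source. Let $D_i$ be the piece in which the
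input $i$ runs to the output $0$ and the other inputs run, in order, to a sink.
By (S1), $\sum(-1)^iD_i=\Alt_{n+1}$.

Write $n-1=a+b$ with $a,b\le n/2$. Let $D$ be the piece with two sinks and a
second source, joined as follows. The first sink receives the inputs
$0,\dots,b$ and $a$ edges of this source. The second receives the inputs
$b+1,\dots,n$ and $b$ edges of this source. Its last edge is the output $0$.

Closing one strand of $\Alt_k$ gives $(n-k+1)\Alt_{k-1}$. So cancelling the
second source against the first sink leaves $a!\Alt_{b+1}$, with $b$ of its
strands entering the second sink. Cancelling against the second sink is
similar. Therefore
$$D=a!\,b!\sum_{i\le b}\pm D_i=a!\,b!\sum_{i>b}\pm D_i,$$
with signs independent of $R$. Over $\Q$, the only linear relation among the
tensors of the $D_i$ is Cramer's rule $\sum(-1)^iD_i=0$, because $n+1$ generic
vectors have only one linear dependence. So the difference of the two
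expressions is $\pm a!\,b!\Alt_{n+1}$, and $a!\,b!$ is invertible.
\end{proof}

Put $I(M)=(M\otimes R)^{SL_n}$. By Fact \ref{good}(1), $I$ is exact on short
exact sequences of good modules. Let $\mathcal T$ be the set of tensor products
of modules $\bigwedge^kV$ and their duals. Each of them is isomorphic to some
$T_i$. Define
$$\mathcal C(M)=\Bigl(\bigoplus_{T\in\mathcal T}I(T\otimes T^*\otimes M)\Bigr)
\Big/\sim,$$
where $(\phi\otimes1\otimes1)\xi\sim(1\otimes\phi^*\otimes1)\xi$ for all
equivariant maps $\phi:T\otimes R\to T'\otimes R$ and all
$\xi\in I(T\otimes T'^*\otimes M)$. The next proof uses a filtration familiar
from the cellular structure of tilting modules \cite{AST}.

\begin{lemma}\label{coend}
If $M$ is good, then matrix coefficients give an isomorphism
$\mathcal C(M)\to I(\OO\otimes M)$.
\end{lemma}

\begin{proof}
Let $\mathcal C_i$ be the image of the summands indexed by $T_0,\dots,T_i$.
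Consider
$$I(T_i\otimes T_i^*\otimes M)\twoheadrightarrow\mathcal C_i/\mathcal C_{i-1}
\to I(\OO_i/\OO_{i-1}\otimes M).$$
It is enough to show that the second map is bijective. Let $J\subset T_i$ and
$J'\subset T_i^*$ be the kernels in Fact \ref{good}(2). By Fact \ref{good}(3)
and the exactness of $I$, the composite is onto, with kernel
$$I(J\otimes T_i^*\otimes M)+I(T_i\otimes J'\otimes M).$$
We must show that this kernel maps into $\mathcal C_{i-1}$.

For each quotient $\nabla(\lambda_j)$ in a good filtration of $J$, the map
$T_j\to\nabla(\lambda_j)$ lifts to a map $\phi:T_j\to J$, since the obstruction
lies in $H^1$ of a good module. The sum of these lifts is a surjection onto $J$
with good kernel. So every element of $I(J\otimes T_i^*\otimes M)$ is a sum of
elements $(\phi\otimes1\otimes1)\xi$ with $\xi\in I(T_j\otimes T_i^*\otimes M)$
and $j<i$. These are equivalent to elements of $I(T_j\otimes T_j^*\otimes M)$.
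The same argument with the modules $T_j^*$ applies to $J'$.
\end{proof}

\begin{proposition}\label{free}
For a free group, $\theta$ and $\Theta$ are isomorphisms on colored graphs. If
$\hf$ is invertible, they are also isomorphisms on $\A_n(X)$ and
$\A_n(X,x_0)$.
\end{proposition}

\begin{proof}
By passing to colimits we may take $X$ to be a bouquet of $m$ circles. Let
$E=\Z$ for $\theta$ and $E=V\otimes V^*$ for $\Theta$. Applying Lemma
\ref{coend} $m$ times, we get
\begin{equation}\label{multi}
\Bigl(\bigoplus_{U_1,\dots,U_m\in\mathcal T}
I(U_1\otimes U_1^*\otimes\dots\otimes U_m\otimes U_m^*\otimes E)\Bigr)\Big/\sim
\ \ \cong\ I(\OO^{\otimes m}\otimes E),
\end{equation}
where $\sim$ is imposed in each of the $m$ variables.

Given a tensor $\xi$ in one of these summands, place a vertex carrying $\xi$ at
$x_0$. Join its ends $U_i$ to its ends $U_i^*$ by parallel strands along the
$i$-th circle; dual factors give strands running backwards. This closure
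respects $\sim$, because a vertex $\phi$ can be split off, slid around the
circle, and absorbed. Every graph in $X$ is homotopic to the closure of a
piece, so the closure map is onto. Its composite with $\theta$ or $\Theta$ is
the isomorphism \eqref{multi}. Hence both maps are isomorphisms.

Now let $\hf$ be invertible. Over $R$, the module $\bigwedge^kV$ is a direct
summand of $V^{\otimes k}$ if $k\le n/2$, and of $(V^*)^{\otimes(n-k)}$
otherwise. So every member of $\mathcal T$ is a summand of a tensor product of
copies of $V$ and $V^*$. The left side of \eqref{multi} is a coend, and a coend
does not change when direct summands are added to the category. We may
therefore let the $U_i$ range over such products only.

By Fact \ref{fft}(1), all the tensors $\xi$ and $\phi$ are then represented by
combinations of pieces built from sources and sinks. The pieces which we close
up are balanced, so by Lemma \ref{local} their closures do not depend on the
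representatives. The preceding argument now applies without change.
\end{proof}

\begin{proposition}\label{bar}
For $E=\Z$ or $V\otimes V^*$, and for all $i$,
$$H^i\bigl((\K\otimes E)^{SL_n}\bigr)\cong\HH^i(SL_n,\K\otimes E).$$
\end{proposition}

\begin{proof}
The terms of $\K\otimes E$ are acyclic by Fact \ref{good}. The difficulty is
that the complex is unbounded.

Let $N$ be a $B$-equivariant $\mathcal H$-module of finite flat dimension. Let
$\K(N)$ be the bar complex with terms
$E\otimes\mathcal A\otimes\mathcal H^{\otimes j}\otimes N$. It has bounded
cohomology, and so does its quotient $\K_{\ge j}(N)$ by the subcomplex
$\K_{<j}(N)$ of terms of index less than $j$. Put
$$\widehat H^i(N)=\varinjlim_j\HH^i(B,\K_{\ge j}(N)).$$
Short exact sequences of modules $N$ give long exact sequences of these groups.

Let $Q$ denote any $B$-module which is free of finite rank over $R$. If
$N=\mathcal H\otimes Q$, the augmented bar complex has a $B$-equivariant
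contraction. The maps $\K_{\ge j}(N)\to\K_{\ge j+1}(N)$ are then null-homotopic,
so $\widehat H^*(N)=0$.

Consider $SL_n\supset B\supset U\supset\{1\}$, where $U$ is the unipotent
radical of $B$. Each term is the zero scheme, in the preceding term, of a
$B$-equivariant map to a $B$-module. These maps are the class of a matrix
modulo the upper triangular matrices, the map
$g\mapsto(g_{11}-1,\dots,g_{n-1,n-1}-1)$, and the map $g\mapsto g-1$ to the
strictly upper triangular matrices. All four schemes are smooth, and in each
case the number of equations is the codimension. So the Koszul complexes are
finite equivariant resolutions. They show successively that $\widehat H^*$
vanishes on all modules $R[B^s]\otimes Q$, on all modules $R[U^s]\otimes Q$,
and on $R$.

By Fact \ref{good}(4) we conclude that
$\HH^i(SL_n,\K(R))=\varinjlim_j\HH^i(SL_n,\K_{<j}(R))$. The complexes
$\K_{<j}(R)$ are bounded and have acyclic terms, so the limit is
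$H^i(\K(R)^{SL_n})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{derived}]
Let $d_0,d_1:F*F'\to F$ be the identity on $F$ and send the generators of $F'$
to the relators and to $1$, respectively. Two elements of $F$ have the same
image in $G$ if and only if they are $d_0(f)$ and $d_1(f)$ for some $f$. By
Lemma \ref{quotient}, the sequence
\begin{equation}\label{coeq}
\W_n(F*F')\xrightarrow{d_0-d_1}\W_n(F)\to\W_n(G)\to0
\end{equation}
is exact. The same holds for the other three algebras, and for infinite
presentations. Part (2) now follows from Proposition \ref{free}.

Proposition \ref{free} also identifies the first map in \eqref{coeq} with the
differential $\K_1^{SL_n}\to\K_0^{SL_n}$, and similarly in the relative case.
So (1) follows from Proposition \ref{bar}.
\end{proof}

Note that \eqref{coeq} and Fact \ref{good}(1) show that $\W_n$, like $\A_n$,
commutes with every change of the ground ring.

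\begin{proof}[Proof of Theorem \ref{surfaces}]
For free groups the isomorphisms are given by Proposition \ref{free}. Let $G$
be the group of a closed surface of Euler characteristic $\chi<0$. It has a
presentation with $m=2-\chi$ generators and one relator. We estimate the
dimension of its representation scheme as in \cite{LiS}. For
$\Gamma=SL_n(\F_q)$, the formulas of Frobenius and Schur give
$$|\Hom(G,\Gamma)|\le|\Gamma|^{m-1}\sum_{\psi}\psi(1)^{\chi},$$
where $\psi$ runs over the irreducible complex characters. There are
$O(q^{n-1})$ of them, and for large $q$ the nontrivial ones have degree at
least $(q^{n-1}-1)/2$, by \cite{LaS}. So the sum is bounded as $q\to\infty$. By
the Lang--Weil estimate, $\Hom(G,SL_n)$ has dimension at most $(m-1)(n^2-1)$
over every $\F_p$.

The relator defines a map $SL_n^m\to SL_n$ of regular schemes over $\Z$. By the
dimension bound, it is flat along the preimage of the identity. Flatness is
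preserved by base change, so $\K\to Rep_n^R(G)$ is a quasi-isomorphism for
every $R$. Theorem \ref{derived} gives the required isomorphisms.

Conversely, suppose that a prime $p\le n/2$ is not invertible, and map $R$ to an
infinite field of characteristic $p$. Compose a surjection $G\to\Z$ with the
diagonal representation which has the eigenvalues $t$ and $t^{-1}$ with
multiplicity $p$ each, and all other eigenvalues $1$. The traces are
independent of $t$, while the characteristic polynomials are not. Since
$\A_n(X)$ is generated by loops, $\theta$ is not onto.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

We will deduce the theorem from the following statement in dimension $2$.

\begin{proposition}\label{two}
For every prime $p$ there is a finite $p$-group $G$ with the following
properties.
\begin{enumerate}
\item There is a polynomial $b\in\Z[t_g:g\in G]$ which vanishes on the character
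of every representation of dimension at most $2$ over every commutative ring,
while $b(L_g)\ne0$ in $\A_2(G)$ over $\F_p$.
\item There is a conjugation invariant function $z$ on the $\Z$-scheme
$\Hom(G,GL_2)$ whose image in $Rep_2^{\F_p}(G)$ is not a polynomial in traces.
\end{enumerate}
\end{proposition}

Both properties pass from a retract to the whole group. So it suffices to find
$G_1$ satisfying (1) and $G_2$ satisfying (2), and to take $G=G_1\times G_2$.

The basic tool converts relations in a group into relations between entries of
matrices. For $g\in GL_2(A)$, let $\fa_g\subset A$ be the ideal generated by the
entries of $g-1$. Let $\fs_g$ be the ideal generated by the components of
$\bar g=(g_{12},g_{21},g_{11}-g_{22})$. Clearly $\fa_{gh}\subset\fa_g+\fa_h$.
We write $[x,y]=xyx^{-1}y^{-1}$.

\begin{lemma}\label{comm}
If $g$ commutes with $x$ and $y$, then $\fs_g\,\fa_{[x,y]}=0$.
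\end{lemma}

\begin{proof}
The ideal $\fa_{[x,y]}$ is generated by the entries of $xy-yx$. Up to sign these
are the minors $\bar x_j\bar y_k-\bar x_k\bar y_j$. By hypothesis the minors of
$(\bar g,\bar x)$ and of $(\bar g,\bar y)$ vanish. Therefore
$\bar g_i(\bar x_j\bar y_k-\bar x_k\bar y_j)
=\bar x_i(\bar g_j\bar y_k-\bar g_k\bar y_j)=0$.
\end{proof}

We will also use that $\tr(g-1)=-\det(g-1)$ for $g\in SL_2(A)$. In particular
$g-1$ is traceless if $\fa_g^2=0$.

\begin{proof}[Proof of Proposition \ref{two} for $p=2$]
(1) Following \cite{Lu}, let $G_1$ be the central product of two dihedral groups
of order $8$. It is generated by involutions $x,y,x',y'$. The first two commute
with the last two, and $c=[x,y]=[x',y']$ is central of order $2$. In any
$2$-dimensional representation $\fa_c\subset\fs_{x'}$, so Lemma \ref{comm} gives
\begin{equation}\label{extra}
\fa_c^2=0,\qquad \tr(c-1)=0,\qquad 2(c-1)=0.
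\end{equation}
Thus $b=t_c-t_1$ vanishes in dimension $2$, and clearly also in lower dimensions.

Consider the commutative $\F_2$-algebra with basis $1$, $\eta$ and $e_a$, where
$a$ runs over the nontrivial elements of $G_1/\langle c\rangle$. We set
$e_a^2=\eta$ if the lifts of $a$ have order $4$, and let all other products of
elements $\eta,e_a$ be zero. Put $\tau(1)=0$, $\tau(c)=\eta$, and $\tau(g)=e_a$
if $g$ lifts $a$. Then $\tau$ is a class function, $\tau(g^{-1})=\tau(g)$, and
\begin{equation}\label{fricke}
\tau(g)\tau(h)=\tau(gh)+\tau(gh^{-1}).
\end{equation}
Indeed, both sides equal $\tau(h^2)$ if $g\equiv h$ modulo $c$, and both vanish
otherwise. For $n=2$ a graph is a union of circles. Send a circle representing
$g^{\pm1}$ to $\tau(g)$. Modulo $2$, relation (S1) becomes \eqref{fricke} and
(S2) becomes $\tau(1)=0$. So we get a homomorphism on $\A_2(G_1)$, and it sends
$b(L_g)$ to $\eta\ne0$.

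(2) For $i=1,2,3$, let $D_i$ be the commutative $\F_2$-algebra with basis
$1,\epsilon_i,\delta_i,\epsilon_i',\delta_i',\alpha_i$, in which the only nonzero
products of the last five elements are
$\epsilon_i\delta_i=\epsilon_i'\delta_i'=\alpha_i$. Let
$$A=(D_1\otimes D_2\otimes D_3)/(\alpha_3+\beta),\qquad
\beta=\alpha_1+\alpha_2+\alpha_1\alpha_2.$$
Since $\beta^2=0$, there is a $D_1\otimes D_2$-linear retraction
$A\to D_1\otimes D_2$ which kills $\epsilon_3,\delta_3,\epsilon_3',\delta_3'$.
Hence $\alpha_1\alpha_2\ne0$ in $A$. All elements of the maximal ideal $\fm$
have square zero. Moreover $\fm^5=0$, because
$\alpha_1\alpha_2=\alpha_1\alpha_3=\alpha_2\alpha_3$.

Let $G_2\subset SL_2(A)$ be the finite $2$-group generated by the matrices
$1+\epsilon_iE_{12}$, $1+\delta_iE_{21}$, $1+\epsilon_i'E_{12}$ and
$1+\delta_i'E_{21}$. For each $i$ these satisfy the relations of $G_1$, with
$c_i=1+\alpha_i$. We have $c_3=c_1c_2$.

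In an arbitrary $2$-dimensional representation of $G_2$ write $c_i=1+w_i$. By
\eqref{extra}, $w_i\otimes w_i=0$ and $2w_i=0$. Expanding $w_3\otimes w_3=0$ gives
$w_1\otimes w_2=w_2\otimes w_1$. So the rule
$\ell\ell'\mapsto\ell(w_1)\ell'(w_2)$, for linear forms $\ell,\ell'$, defines an
equivariant map on the quadratic forms on $M_2$. The image of the determinant is
an invariant
$$z=(w_1)_{11}(w_2)_{22}-(w_1)_{12}(w_2)_{21}.$$
Its value on the inclusion $G_2\subset SL_2(A)$ is $\alpha_1\alpha_2$.

Let $[g]$ be the class of $g$ in $H_1(G_2;\F_2)$. The ring $Rep_2^{\F_2}(G_2)$ is
graded by this group, with the entries of $g$ in degree $[g]$, and $z$ has degree
$0$. It is therefore enough to show that $\tr g_1\cdots\tr g_k=0$ in $A$ whenever
$k\ge1$ and $\sum[g_i]=0$.

We have $\tr g=\det(g-1)\in\fm^2$, which settles $k\ge3$. The class of $g-1$
modulo $\fm^2$ is additive in $g$, so $\tr g$ modulo $\fm^3$ depends only on
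$[g]$. For $k=2$ this gives $\tr g_1\tr g_2=(\tr g_1)^2=0$. For $k=1$ the element
$g_1$ is a product of squares. If $[g]=0$, then
$\tr(h^2g)=\tr h\tr(hg)+\tr g=\tr g$ by the case $k=2$. By induction
$\tr g_1=\tr1=0$.
\end{proof}

Now let $p$ be odd. We first exhibit the two failures for relations between
tensors, and then realize those relations in groups.

Let $W=\fsl^*$ over $\F_p$, and let $D=\F_p\oplus W$ be the algebra with $W^2=0$.
It carries a tautological traceless matrix $w$, with $w\otimes w=0$. If $A$ is a
commutative $\F_p$-algebra with an $SL_2$-action, then passing to $A\otimes D$
will be called {\it adjoining a square-zero matrix}.

A {\it covariant} over $A$ is an invariant element $t$ of some
$A\otimes M_2^{\otimes j}$. A covariant {\it follows from} $t$ if it is the image
of $t$ under an equivariant $A$-linear map. We attach two ideals to $t$:
\begin{itemize}
\item the ideal $(t)\subset A$ generated by the entries of $t$;
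\item the ideal $\langle t\rangle\subset A^{SL_2}$ of the invariants which follow
from $t$.
\end{itemize}

Let $A_0=D^{\otimes p}$, with its square-zero matrices $w_1,\dots,w_p$. It is
graded, and its top component is $W^{\otimes p}$. Put
$$c_i=1+w_i,\qquad u=c_1\cdots c_p,\qquad v=[c_1,c_2][c_2,c_3][c_3,c_1].$$
Then $v-1=\sum_{\rm cyc}(w_1w_2-w_2w_1)$, summed over the cyclic permutations of
$1,2,3$. In particular $\fa_v^2=0$.

\begin{lemma}\label{kernel}
Let $t=(u-1)^{\otimes(p-2)}\otimes(v-1)$ and
$$b=\tr(w_1w_2w_3)\,\bigl(\tr\,(w_4+\dots+w_p)^2\bigr)^{(p-3)/2},$$
where the second factor is $1$ if $p=3$. Then $b\ne0$ and $b\in(t)$, but
$\langle t\rangle=0$.
\end{lemma}

\begin{proof}
The value of the multilinear function $b$ at $w_1=E_{12}$, $w_2=E_{21}$,
$w_3=\dots=w_p=E_{11}-E_{22}$ is $(p-3)!\,2^{(p-3)/2}$. So $b\ne0$.

Let $N$ be a traceless matrix of three new variables. We have
$$\sum_{\rm cyc}\tr(Nw_3)(w_1w_2-w_2w_1)=2\tr(w_1w_2w_3)N,$$
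since both sides are alternating in $w_1,w_2,w_3$ and agree on the basis just
used. Only the linear part of $u-1$ contributes to $t$. Hence, contracting the
first $p-2$ factors of $t$ with $N$, we get
\begin{equation}\label{radial}
2\,(p-2)!\,f(N)\,N,\qquad\text{where }
f(N)=\tr(w_1w_2w_3)\prod_{i=4}^p\tr(Nw_i).
\end{equation}
A variable is not a zero divisor in a polynomial ring over $A_0/(t)$. So all
coefficients of $f$ lie in $(t)$. Applying the Laplacian of the trace form
$(p-3)/2$ times to $f$ gives $b$. Thus $b\in(t)$.

The entries of $t$ have top degree, so $\langle t\rangle$ is spanned by the values
on $t$ of constant invariant linear forms on $\fsl^{\otimes(p-1)}$. By Fact
\ref{fft}(3) we need only consider complete contractions. Each of them contracts
the last factor with one of the first $p-2$, in which $t$ is symmetric. Up to a
nonzero constant, this single contraction is the divergence of the vector field
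\eqref{radial}. But
$$\operatorname{div}(f(N)N)=(3+\deg f)f=pf=0.\qedhere$$
\end{proof}

\begin{lemma}\label{cokernel}
Let $\Sigma=\bigl((u-1)^{\otimes p}\bigr)\subset W^{\otimes p}$. There is an
invariant $\bar z\in W^{\otimes p}/\Sigma$ which is not the image of an invariant
of $A_0$.
\end{lemma}

\begin{proof}
The module $W^{\otimes p}$ is a direct summand of $A_0$, and it is good because
$W=\nabla(2)$. So we have to show that $H^1(SL_2,\Sigma)\ne0$.

Since $(u-1)^{\otimes p}=\sum_{\sigma\in S_p}w_{\sigma(1)}\otimes\dots\otimes
w_{\sigma(p)}$, the module $\Sigma$ is the image of the symmetrization map
$S^pW\to W^{\otimes p}$. The kernel of this map is spanned by the $p$-th powers.
It is the Frobenius twist of $W$, that is, the simple module $\mathsf L(2p)$. The
module $S^pW$ is good, because its filtration by the powers of the invariant
quadratic form has quotients $\nabla(2p),\nabla(2p-4),\dots$. We also have the
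standard exact sequences
\begin{gather*}
0\to\mathsf L(2p)\to\nabla(2p)\to\mathsf L(2p-2)\to0,\\
0\to\mathsf L(2p-2)\to\nabla(2p-2)\to\F_p\to0.
\end{gather*}
Therefore $H^1(\Sigma)\cong H^2(\mathsf L(2p))\cong H^1(\mathsf L(2p-2))\cong\F_p$.
\end{proof}

The class in $H^2$ which appears here is the familiar one coming from Witt
vectors of length $2$.

To force these tensor relations by group relations we need auxiliary generators.
The next two lemmas show that they have no further effect. Let $A'$ be obtained
from $A$ by adjoining square-zero matrices $w_1',\dots,w_j'$. For a set $S$ of
indices put $w_S'=\bigotimes_{i\in S}w_i'$. A {\it retraction} is an equivariant
$A$-linear map $\pi:A'\to A$ with $\pi(1)=1$. It need not be multiplicative, and
it is given by arbitrary covariants $\pi(w_S')\in A\otimes\fsl^{\otimes S}$ for
nonempty $S$.

We say that $\pi$ {\it carries} a covariant $t'$ over $A'$ to a covariant $t$
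over $A$ if
$$\pi\bigl((t')\bigr)\subset(t)\quad\text{and}\quad
\pi\bigl(\langle t'\rangle\bigr)\subset\langle t\rangle.$$
For this it suffices that each $\pi(t'\otimes w_S')$ follow from $t$. Indeed,
$A'=\bigoplus_SA\otimes W^{\otimes S}$. So an element of $(t')$ is a sum of values
of $A$-linear forms on the tensors $t'\otimes w_S'$, and for an element of
$\langle t'\rangle$ these forms can be taken equivariant. In particular, every
retraction carries a covariant defined over $A$ to itself.

\begin{lemma}\label{gadget1}
Let $g,h\in SL_2(A)$ be covariants with $\fa_h^2=0$. Adjoin square-zero matrices
$Y_1,Y_2$, and put $x=1+Y_1$, $y=1+Y_2$. There is a retraction which carries
$h-[x,y]$ to $0$, and carries $gx-xg$ and $gy-yg$ to $(g-1)\otimes(h-1)$.
\end{lemma}

\begin{proof}
Since $p$ is odd, the Lie bracket $\fsl\otimes\fsl\to\fsl$ has an equivariant
section $\gamma$. The matrix $h-1$ is traceless, so we can put
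$$\pi(Y_1)=\pi(Y_2)=0,\qquad\pi(Y_1\otimes Y_2)=\gamma(h-1).$$
Let $r=h-[x,y]=h-1-(Y_1Y_2-Y_2Y_1)$. Then $\pi$ kills $r$, $r\otimes Y_1$ and
$r\otimes Y_2$, and $\pi(r\otimes Y_1\otimes Y_2)=(h-1)\otimes\gamma(h-1)=0$.

For $r=gx-xg=(g-1)Y_1-Y_1(g-1)$, the only one of the four tensors which can be
nonzero is $\pi(r\otimes Y_2)$. It follows from $(g-1)\otimes\gamma(h-1)$. The
case of $gy-yg$ is the same.
\end{proof}

\begin{lemma}\label{gadget2}
Let $g\in SL_2(A)$ be a covariant and let $0\le j<p$. Adjoin square-zero matrices
$w_1',\dots,w_j'$, and put $d_i=1+w_i'$ and $d=d_1\cdots d_j$. There is a
retraction which carries $(g-d)\otimes t$ to $(g-1)^{\otimes(j+1)}\otimes t$ for
every covariant $t$ over $A$.
\end{lemma}

\begin{proof}
Let $\log_j$ be the Taylor polynomial of degree $j$ of the logarithm at $1$, and
put $h=\frac12(\log_jg-\log_jg^{-1})$. This matrix is traceless, because $g$ and
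$g^{-1}$ have the same characteristic polynomial. For $|S|=k$ define
$\pi(w_S')=\frac{(j-k)!}{j!}h^{\otimes k}$. In the expansion of $d$, exactly
$\binom{j-k}{i}$ products of $i$ matrices avoid $S$. Hence
$$\pi\bigl((g-d)\otimes w_S'\bigr)=\frac{(j-k)!}{j!}
\Bigl(g-\sum_{i=0}^{j-k}\frac{h^i}{i!}\Bigr)\otimes h^{\otimes k}.$$
As Laurent polynomials in $g$, the expression in parentheses is divisible by
$(g-1)^{j-k+1}$, and $h$ is divisible by $g-1$. So this tensor follows from
$(g-1)^{\otimes(j+1)}$. Tensoring with $t$ commutes with $\pi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{two} for odd $p$]
In each of two cases we enlarge $A_0$ step by step, and record a list of
relations.

For $G_1$, apply Lemma \ref{gadget2} with $g=u$ and $j=p-3$. Then apply Lemma
\ref{gadget1} with $g=ud^{-1}$ and $h=v$.

For $G_2$, apply Lemma \ref{gadget2} with $g=u$ and $j=p-1$, and record the
relation $u=d$.

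In both cases, go on to apply Lemma \ref{gadget1} with $g=h=c$, once for each $c$
among the $c_i$ and the $d_i$. Whenever Lemma \ref{gadget1} is applied, record the
relations
$$h=[x,y],\qquad gx=xg,\qquad gy=yg$$
for its new elements $x,y$. Let $A$ be the resulting algebra and
$\pi:A\to A_0$ the composite of the retractions. Let $\Gamma\subset SL_2(A)$ be
generated by all the elements $c_i,d_i,x,y$. It is a finite $p$-group, since $A$
is a finite local $\F_p$-algebra and the generators are congruent to $1$. The
group $G_1$, respectively $G_2$, is the quotient of $\Gamma$ by the recorded
relations.

Consider the universal representation of either group in $GL_2$ over $\Z$. An
element $g$ of the commutator subgroup has determinant $1$ and odd order. It is a
scalar modulo $\fs_g$, and this scalar must be $1$. So $\fs_g=\fa_g$. For each $c$
among the $c_i$ and the $d_i$, Lemma \ref{comm} and the relation $c^p=1$ of
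$\Gamma$ now give
$$\fa_c^2=0,\qquad\tr(c-1)=0,\qquad p(c-1)=0.$$
Hence $w_i\mapsto c_i-1$ defines an equivariant homomorphism $\mu$ of rings
without unit, from the maximal ideal of $A_0$ to the coordinate ring of the scheme
of these representations.

(1) In the universal representation of $G_1$, Lemma \ref{comm} gives
$\fa_{ud^{-1}}\fa_v=0$. Therefore
$$\fa_u^{p-2}\fa_v\subset(\fa_{d_1}+\dots+\fa_{d_{p-3}})^{p-2}\fa_v=0.$$
So $\mu$ kills the ideal $(t)$ of Lemma \ref{kernel}, and hence it kills $b$.
Substituting $w_i=c_i-1$ and expanding, we regard $b$ as an integer polynomial in
the traces of group elements. We have shown that it vanishes in dimension $2$. It
vanishes in lower dimensions because the $c_i$ are commutators.

On the other hand, the inclusion $\Gamma\subset SL_2(A)$ gives a linear map
$$\A_2(\Gamma)\to A^{SL_2}\xrightarrow{\pi}A_0$$
over $\F_p$. For a recorded relation $r=r'$, the first arrow sends the ideal
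generated by the elements $L_{gr}-L_{gr'}$ into $\langle r-r'\rangle$. By Lemmas
\ref{gadget1} and \ref{gadget2}, $\pi$ carries $r-r'$ either to $0$ or to $t$. Here
we use $(c-1)\otimes(c-1)=0$ and $ud^{-1}-1=(u-d)d^{-1}$. Since
$\langle t\rangle=0$, Lemma \ref{quotient} shows that the map factors through
$\A_2(G_1)$. It sends $b(L_g)$ to $b\ne0$.

(2) In the universal representation of $G_2$ we have
$\fa_u^p\subset(\fa_{d_1}+\dots+\fa_{d_{p-1}})^p=0$. So $\mu$ kills $\Sigma$, and
$z=\mu(\bar z)$ is a well defined invariant.

The inclusion $\Gamma\subset SL_2(A)$ gives a linear map
$$Rep_2^{\F_p}(\Gamma)\to A\xrightarrow{\pi}A_0.$$
By Lemmas \ref{gadget1} and \ref{gadget2}, it sends the ideal of the recorded
relations into $\Sigma$. We obtain a map $Rep_2^{\F_p}(G_2)\to A_0/\Sigma$. It
sends $z$ to $\bar z$, and it sends each polynomial in traces to the image of an
invariant of $A_0$. By Lemma \ref{cokernel}, $z$ is not such a polynomial.
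\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $G,b,z$ be as in Proposition \ref{two}. If $p$ is not invertible, then $R$
maps to a field $k$ of characteristic $p$. The assertions made over $\F_p$ in
Proposition \ref{two} remain true over $k$. This settles the case $n=2$, where
$\A_2=\W_2$.

Let $n\ge3$. Choose a prime $\ell>n^2$ different from $p$, and let
$\widetilde G=G\times\langle\sigma\rangle$, with $\sigma$ of order $\ell$. The map
$\theta$ commutes with flat base change. So we may invert $\ell$ and adjoin a root
$\zeta$ of the $\ell$-th cyclotomic polynomial, which leaves $p$ noninvertible. Put
$\zeta_i=\zeta^{2i}$ for $1\le i\le n-2$ and $\zeta_0=\zeta^{-(n-1)(n-2)/2}$. These
roots are distinct and $\zeta_0^2\zeta_1\cdots\zeta_{n-2}=1$. Let
$P_i\in R\langle\sigma\rangle$ be the idempotent of the eigenvalue $\zeta_i$.
Extending $g\mapsto L_g$ linearly, put
$$\tilde b=b(L_{gP_0})\,L_{P_1}\cdots L_{P_{n-2}}\in\A_n(\widetilde G).$$

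In an $n$-dimensional representation of $\widetilde G$, the images of the $P_i$
are locally free and $G$-stable. Locally, either some $P_i$ with $i\ge1$ vanishes
or $P_0$ has rank at most $2$. Hence $\theta(\tilde b)=0$. Define $\tilde z$ to be
the value of $z$ on the image of $P_0$ where that image has rank $2$, and $0$
elsewhere. Since $z$ is invariant, this does not depend on the choice of local
bases. So $\tilde z$ is an invariant regular function.

A representation $\rho$ of any group in $SL_2$ gives a representation
\begin{equation}\label{block}
(g,\sigma^j)\mapsto\zeta_0^j\rho(g)\oplus\zeta_1^j\oplus\dots\oplus\zeta_{n-2}^j
\end{equation}
of its product with $\langle\sigma\rangle$ in $SL_n$. For a free group $F$,
restriction to these representations gives a homomorphism
$\W_n(F\times\langle\sigma\rangle)\to C_2^R(F)\cong\A_2(F)$, natural in $F$. By the
argument for \eqref{coeq}, it descends to a homomorphism
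$$\kappa:\W_n(\widetilde G)\to\A_2(G),$$
and $\theta\kappa(x)$ is the restriction of $\theta(x)$ to the representations
\eqref{block}. Now $\kappa(\tilde b)=b(L_g)\ne0$, so $\tilde b$ is nonzero in both
skein algebras. The restriction of $\tilde z$ is $z$, so $\tilde z$ is in the image
of neither.

Finally, if $R$ is not a $\Q$-algebra, then some prime is not invertible in it.
The converse was noted after Theorem \ref{derived}.
\end{proof}

\section{Pseudocharacters}

An $n$-dimensional {\it determinant} of $G$ is a multiplicative polynomial law of
degree $n$ on the group ring \cite{Ch}. Let $P_n^R(G)$ be the $R$-algebra
representing these determinants. We use three of their properties:
\begin{itemize}
\item $P_n^R(G)$ is generated by the coefficients of the characteristic
polynomials of the elements of $G$;
\item a product of determinants is a determinant, whose trace is the sum of their
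traces;
\item a $2$-dimensional determinant is a pair consisting of a character $\delta$
and a class function $\tau$ with $\tau(1)=2$ and
$\tau(g)\tau(h)=\tau(gh)+\delta(g)\tau(g^{-1}h)$.
\end{itemize}

\begin{corollary}
For every $n\ge2$ and every prime $p$ there is a finite group $G$ such that
$$P_n^R(G)\to R[\Hom(G,GL_n)]^{GL_n}$$
is neither injective nor surjective whenever $p$ is not invertible in $R$. In
particular, the universal determinant does not come from a representation over any
commutative ring containing $P_n^R(G)$. For $n=2$ one can take a $p$-group.
\end{corollary}

\begin{proof}
Use the group and the notation of the preceding proof, omitting $\sigma$ if $n=2$.
The polynomial $\tilde b$ vanishes on all representations in $GL_n$, and
$\tilde z$ is defined on all of them.

The loops in $\A_2(G)$ satisfy $L_gL_h=L_{gh}+L_{g^{-1}h}$, by Proposition
\ref{free}. So $\tau(g\sigma^j)=\zeta_0^jL_g$ and $\delta(g\sigma^j)=\zeta_0^{2j}$
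define a $2$-dimensional determinant with values in $\A_2(G)$. Multiply it by the
characters $g\sigma^j\mapsto\zeta_i^j$, $1\le i\le n-2$. On the resulting
determinant, $\tilde b$ has the value $b(L_g)\ne0$. So the map is not injective.

On the representations \eqref{block}, the coefficients of the characteristic
polynomials are polynomials in the traces of $\rho$. So $\tilde z$ is not in the
image.
\end{proof}

Two topological cases are not settled here. Theorem \ref{derived} applies to the
torus, but its representation scheme has excess dimension, and we do not know
whether $\theta$ is an isomorphism for it for all $n$ when $\hf$ is invertible. We
also do not know whether, for odd $p$, the group in Theorem \ref{sharp} can be
replaced by the group of an orientable $3$-manifold. Over $\F_2$ and for $n=2$,
injectivity fails already for $\mathbb{RP}^3$. There the skein algebra is
$\F_2[L_g]/(L_g^2)$, while $\tr g=g+g^{-1}=0$ in every representation.

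\begin{thebibliography}{BEEO}

\bibitem[AST]{AST} H. H. Andersen, C. Stroppel, D. Tubbenhauer,
{\it Cellular structures using $U_q$-tilting modules},
Pacific J. Math. 292 (2018).

\bibitem[BC]{BC} J. Bella\"iche, G. Chenevier,
{\it Families of Galois representations and Selmer groups},
Ast\'erisque 324 (2009).

\bibitem[BEEO]{BEEO} J. Brundan, I. Entova-Aizenbud, P. Etingof, V. Ostrik,
{\it Semisimplification of the category of tilting modules for $GL_n$},
arXiv:2002.01900.

\bibitem[CKM]{CKM} S. Cautis, J. Kamnitzer, S. Morrison,
{\it Webs and quantum skew Howe duality}, Math. Ann. 360 (2014).

\bibitem[Ch]{Ch} G. Chenevier,
{\it The $p$-adic analytic space of pseudocharacters of a profinite group and
pseudorepresentations over arbitrary rings}, arXiv:0809.0415.

\bibitem[DP]{DP} C. De Concini, C. Procesi,
{\it A characteristic free approach to invariant theory}, Adv. Math. 21 (1976).

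\bibitem[EM]{EM} K. Emerson, S. Morel,
{\it Comparison of different definitions of pseudocharacters}, arXiv:2310.03869.

\bibitem[FS]{FS} L. Fargues, P. Scholze,
{\it Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem[Ha]{Ha} M. H\"arterich,
{\it Murphy bases of generalized Temperley--Lieb algebras}, Arch. Math. 72 (1999).

\bibitem[Ja]{Ja} J. C. Jantzen,
{\it Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[LaS]{LaS} V. Landazuri, G. M. Seitz,
{\it On the minimal degrees of projective representations of the finite Chevalley
groups}, J. Algebra 32 (1974).

\bibitem[LiS]{LiS} M. W. Liebeck, A. Shalev,
{\it Fuchsian groups, finite simple groups and representation varieties},
Invent. Math. 159 (2005).

\bibitem[Lu]{Lu} J. Luo,
{\it Pseudorepresentations not arising from genuine representations},
arXiv:2310.16953.

\bibitem[Po]{Po} A. Poudel,
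{\it A comparison between $SL_n$ spider categories}, arXiv:2210.09289.

\bibitem[Pr]{Pr} C. Procesi,
{\it Norms and Cayley Hamilton algebras}, arXiv:2011.04909.

\bibitem[Si]{Si} A. S. Sikora,
{\it $SL_n$-character varieties as spaces of graphs},
Trans. Amer. Math. Soc. 353 (2001).

\bibitem[WE]{WE} C. Wang-Erickson,
{\it Algebraic families of Galois representations and potentially semi-stable
pseudodeformation rings}, arXiv:1501.05629.

\bibitem[Zh]{Zh} X. Zhu,
{\it Coherent sheaves on the stack of Langlands parameters}, arXiv:2008.02998.

\end{thebibliography}

\end{document}
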